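# Degrees of Freedom of MIMO Cellular Networks: Computing Aligned Beamformers in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the cost of computing linear beamformers that align interference in multiple-input multiple-output (MIMO) cellular networks. Closed-form designs can miss about half of the degrees of freedom (DoF) available to linear beamforming, and the standard iterative designs have no running-time guarantee. We show that an arbitrarily small margin removes this gap. For every fixed network, with any topology, antenna numbers and stream numbers, a fraction $1-\eta$ of any linearly achievable spatially normalized DoF (sDoF) tuple is attained by beamformers computable in randomized polynomial time. The algorithm computes an exact alignment solution to arbitrary precision under Rayleigh, Rician or correlated Gaussian fading. For every individual channel, it reduces the relative leakage to $\varepsilon$ in time polynomial in $1/\varepsilon$ and the problem size. In symmetric networks the degree of the polynomial is independent of the numbers of cells and users. In locally connected networks of bounded node size, one spare antenna per node gives quasi-polynomial time. The main tool is an amplification lemma: one very small singular value of the alignment Jacobian forces many small singular values once the spare antennas are removed. We also prove the conjecture of Sridharan and Yu that their unstructured design attains the optimal linear sDoF wherever the proper-improper boundary lies above the decomposition bound.

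## I. Introduction

Interference alignment raises the DoF of a cellular network by confining inter-cell interference to a small subspace at each base station (BS). Without symbol extensions, this requires solving a system of bilinear equations. A rank test decides whether the system is solvable. It is much less clear how to find a solution efficiently.

Sridharan and Yu [1] examine this question for the $(G,K,M,N)$ network, which has $G$ cells, $K$ users per cell, $M$ antennas per user and $N$ antennas per BS. Their unstructured approach replaces the bilinear equations by random linear ones. With $d$ streams per user, it applies when
$$(GKd-N)N<KMd. \tag{1}$$
They describe (1) as a computational boundary, beyond which costlier techniques are needed. Much of the gain from alignment lies beyond it. For $K=1$, $M=N$ and $G\ge3$, condition (1) reads $d<N/(G-1)$, while solutions exist up to $d=2N/(G+1)$ [5].

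We show that polynomial-time design extends arbitrarily close to the feasibility limit, for symmetric and asymmetric networks alike.

### A. Literature Review

*1) Feasibility and DoF:* Following the asymptotic scheme of Cadambe and Jafar [2], Yetis et al. [3] introduced the properness count for linear alignment. Its necessity is proved in [4], [5]. González, Beltrán and Santamaría [6] characterize feasibility by the generic rank of a Jacobian. The sDoF of the three-user channel is found in [7]. Liu and Yang [8] treat the $(G,K,M,N)$ network in the regime where the optimum is piecewise linear.

*2) Computing Aligned Beamformers:* The explicit constructions in [1], [5], [7], [8] cover particular antenna regimes. Leakage minimization [9] applies generally, but its authors do not guarantee convergence to alignment; see also [10]. Homotopy continuation is used numerically in [11]. Deciding achievability for an arbitrary given channel is NP-hard [12]. We know of no published polynomial bound that approaches the feasibility limit for general networks.

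*3) Random Polynomial Systems and Sampling:* Beltrán and Pardo [13] solve dense random polynomial systems by drawing a system together with one of its roots, and then deforming it into the input. We follow this plan, but meet two obstacles. The correct starting distribution carries a determinant weight, as in the solution-counting formula of [14], and we do not know how to sample it. Also, all streams on a link share one channel matrix, so the Jacobian has strongly dependent entries. For the first obstacle we use the idea of a locally stationary distribution [15], [16]. A surplus of variables is also used, in a different way, by Montanari and Subag [17] for real random systems.

### B. Main Contributions

*Randomized homotopy design:* We give one algorithm for all networks that have spare antennas. Its running time is controlled by an explicit parameter $\kappa$, which stays bounded when a fixed fraction of the sDoF is given up. The proof combines an amplification lemma for the Jacobian with a random walk that is not required to mix.

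*Unstructured design:* We prove that the method of [1] succeeds for every feasible $d$ whenever $\frac{MN}{KM+N}<\frac{M+N}{GK+1}$. No spare antennas are needed in this regime.

The first result does not cover networks with no spare antennas. Its exponents are large, and we do not claim that the algorithm is practical.

### C. Paper Organization

Section II gives the model. Section III presents and analyzes the randomized design, and Section IV treats the unstructured design. Two technical proofs are deferred to the appendices.

### D. Notation

The norm $\|\cdot\|$ is the Euclidean norm of all entries of a vector, matrix or tuple of matrices. The operator norm is $\|\cdot\|_{\rm op}$, and $J^+$ is the pseudoinverse. A standard Gaussian has independent $\mathcal{CN}(0,1)$ entries. Constants in $O(\cdot)$ are absolute.

## II. System Model

User $j$ has $M_j$ antennas and sends $d_j$ streams, with $1\le d_j\le M_j$. BS $i$ has $N_i$ antennas and needs $b_i$ interference-free dimensions, with $1\le b_i\le N_i$. Let $\mathcal E$ be the set of interfering links $(i,j)$, and assume that every node lies on a link. The cross channels form a tuple $H=(H_{ij})_{(i,j)\in\mathcal E}$ with $H_{ij}\in\mathbb C^{N_i\times M_j}$.

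We seek $U_i\in\mathbb C^{N_i\times b_i}$ and $V_j\in\mathbb C^{M_j\times d_j}$, with orthonormal columns, such that
$$U_i^HH_{ij}V_j=0\qquad\text{for all }(i,j)\in\mathcal E. \tag{2}$$
The *leakage* of a design is $\sum_{\mathcal E}\|U_i^HH_{ij}V_j\|^2$. The network is *feasible* if (2) is solvable for almost every $H$.

In a cellular uplink, $b_i$ is the number of streams in cell $i$, so $b_i=Kd$ in the $(G,K,M,N)$ network. With independent generic direct channels, (2) allows all desired streams to be separated. Reciprocity gives the downlink design.

**Definition 2.1.** A network has $(S_B,S_U)$ *spare antennas*, where $S_B,S_U\ge1$, if it remains feasible after removing $S_B$ antennas from every BS and $S_U$ antennas from every user.

We use the parameters
$$m=\sum_{\mathcal E}N_iM_j,\qquad n=\sum_{\mathcal E}b_id_j\le m,\qquad n_0=\max_{\mathcal E}b_id_j,\qquad s=S_BS_U.$$
Call two BSs, possibly equal, *neighbors* if some user interferes with both. Let $\Gamma\le|\mathcal E|$ be the largest total number of links entering the neighbors of one BS. Define
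$$\kappa_0=\left\lceil\frac{n_0\Gamma}{s}\right\rceil,\qquad \kappa=\kappa_0\left(1+\log_2\left\lceil\frac{|\mathcal E|}{\Gamma}\right\rceil\right). \tag{3}$$

Running time is measured in the real-number model. Arithmetic operations, comparisons, square roots, exponentials, and uniform or Gaussian draws have unit cost.

## III. Linear Beamforming: Randomized Homotopy Design

### A. Main Results

**Theorem 3.1.** Consider any network with spare antennas. Let $F$ be any channel tuple, and let $H=F+P$ with $P$ standard Gaussian. Let $\delta,\varepsilon\in(0,\frac12)$ and $Z\ge\max\{m,\|F\|,1/\delta\}$. Given $F$ and $H$, a randomized algorithm using
$$Z^{O(\kappa^2)}\,(\log_2(1/\varepsilon))^{O(1)}$$
operations outputs beamformers within distance $\varepsilon$ of an exact solution of (2). It succeeds with probability at least $1-\delta$ over $P$ and its own randomness.

Rayleigh fading is the case $F=0$. Since (2) is unchanged by scaling $H$, the theorem also covers other channel models.

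**Corollary 3.1.** Consider any network with spare antennas.

(a) For *every* channel $H$, beamformers with leakage at most $\varepsilon\|H\|^2$ can be found in expected time $(m/\varepsilon)^{O(\kappa^2)}$.

(b) Let $H\sim\mathcal{CN}(\bar H,\Sigma)$ with $\Sigma\succeq\sigma^2I$ and $\mathbb E\|H\|^2\le1$. Without knowledge of $\bar H$ or $\Sigma$, an exact solution can be approximated to distance $\varepsilon$, with probability $1-\delta$, in time $(m/(\sigma\delta))^{O(\kappa^2)}(\log_2(1/\varepsilon))^{O(1)}$.

*Proof.* (a) Assume $H\ne0$ and put $\rho^2=\varepsilon\|H\|^2/(16m)$. Draw $P$, and run the algorithm with $F=H/\rho$, $\delta=1/4$ and accuracy $\sqrt\varepsilon/8$. An exact solution for $F+P$ has leakage at most $\rho^2\|P\|^2$ for $H$. With probability at least $3/4$ this is at most $\varepsilon\|H\|^2/4$. Each run therefore succeeds with probability at least $1/2$. Check the leakage and repeat if necessary.

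(b) Put $\rho=\delta\sigma/(3\sqrt m)$. Draw $P$ and set $F=H/\rho-P$. Given $P$, the laws of $F$ and $H/\rho$ differ in total variation by at most $\rho\|P\|/\sigma$. So $(F,P)$ is within $\delta/3$ of an independent pair whose first component is distributed as $H/\rho$. That component has norm at most $\sqrt{3/\delta}/\rho$, except with probability $\delta/3$. Apply the theorem with failure probability $\delta/3$. ∎

The next corollary identifies when these bounds are polynomial.

**Corollary 3.2.** Fix $\eta\in(0,1)$.

(a) *Arbitrary networks.* Fix a feasible network. Multiply its antenna numbers by an integer $q$, and its stream numbers by $q'=\lfloor(1-\eta)q\rfloor\ge1$. Then $\kappa$ is bounded independently of $q$.

(b) *Symmetric networks.* Suppose $d$ streams per user are feasible in the $(G,K,M,N)$ network. Add $\lceil\eta M\rceil$ antennas to each user and $\lceil\eta N\rceil$ to each BS. Then, for all $G$, $K$ and $d$,
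$$\kappa\le2\left\lceil\frac{(M+N)^2}{\eta^2MN}\right\rceil .$$

(c) *Locally connected networks.* If the numbers of antennas and links per node are bounded, one spare antenna per node makes $\kappa$ at most a constant times $\log(2|\mathcal E|)$.

The proof is given in the next subsection.

### B. The Algorithm

Let $\mathcal L$ be the space of channel tuples of the form
$$z_{ij}=\begin{bmatrix}0_{b_i\times d_j}&B_{ij}\\A_{ij}&D_{ij}\end{bmatrix}.$$
Let $\mathbb G$ be the product of the unitary groups $\mathrm U(N_i)$ and $\mathrm U(M_j)$. A *state* is a pair $y=(g,z)\in\mathbb G\times\mathcal L$, and its channel is
$$(H_y)_{ij}=g_iz_{ij}g_j^H.$$
The first $b_i$ columns $U_i$ of $g_i$ and the first $d_j$ columns $V_j$ of $g_j$ solve (2) for $H_y$. Every channel-solution pair arises in this way, and $\|H_y\|=\|z\|$. We write $dy$ for Haar probability measure times Lebesgue measure.

The Jacobian of (2) with respect to the subspaces is
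$$J(z):(X_i,Y_j)\longmapsto(X_iA_{ij}+B_{ij}Y_j)_{(i,j)\in\mathcal E},$$
where $X_i$ is $b_i\times(N_i-b_i)$ and $Y_j$ is $(M_j-d_j)\times d_j$. The map $y\mapsto H_y$ is a submersion exactly where $J$ is onto. Sard's theorem, and the fact that the solvable channels form an algebraic set, give the criterion of [6]: *a network is feasible if and only if $J(z)$ is onto for some $z$.*

*Proof of Corollary 3.2.* Replacing $A_{ij},B_{ij}$ by $A_{ij}\otimes I_{q'},B_{ij}\otimes I_{q'}$ replaces $J$ by $q'^2$ copies of itself. Feasibility is therefore preserved when all dimensions are multiplied by $q'$. In (a), we may thus take $S_B=S_U=q-q'\ge\eta q$, while $n_0$ grows by at most $q^2$.

In (b), surjectivity of $J$ requires $M+N\ge(GK+1)d$. Hence $n_0\Gamma\le n\le(M+N)^2$. Moreover $|\mathcal E|\le2\Gamma$ and $s\ge\eta^2MN$. Part (c) follows from (3). ∎

Define
$$w(z)=\det(JJ^H),\qquad \lambda(z)=\|J^+\|,\qquad \varpi(y)=w(z)e^{-\|H_y-F\|^2},$$
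with $\lambda=\infty$ when $J$ is not onto. Let $\nu$ be the probability measure proportional to $\varpi\,dy$. The algorithm has a step size $h\le1$ and a walk length $T$, both chosen in Section III-E.

**Step 1 (random walk).** Start with Haar $g$ and standard Gaussian $z$. Choose a number of steps uniformly from $\{0,\dots,T-1\}$. At each step, stay put with probability $1/2$. Otherwise propose
$$z'=z+h\zeta,\qquad g'=gu^{\pm1}.$$
Here $u$ is obtained by applying Gram–Schmidt to $I+h\zeta'$ at every node, $\zeta$ and $\zeta'$ are standard Gaussian, and the single sign is uniform. Accept with probability $\min\{1,\varpi(y')/\varpi(y)\}$. Let $y_0$ be the final state.

**Step 2 (homotopy).** Follow the channel path
$$H(t)=F+(H_{y_0}-F)\cos t+P\sin t,\qquad 0\le t\le\pi/2,$$
which ends at $H$. Move the beamformers at the minimum-norm velocity that preserves (2):
$$(X,Y)=-J^+\big(U_i^H\dot H_{ij}V_j\big)_{\mathcal E},\qquad
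\dot g_i=g_i\begin{bmatrix}0&-X_i\\X_i^H&0\end{bmatrix},\qquad
\dot g_j=g_j\begin{bmatrix}0&-Y_j^H\\Y_j&0\end{bmatrix}. \tag{4}$$

Step 1 does not use $P$. Its proposal kernel $Q$ is symmetric with respect to $dy$, so the walk is reversible for $\nu$. Our task is to show that $\lambda$ stays below $Z^{O(\kappa^2)}$ throughout Step 2.

### C. Spare Antennas and the Condition Number

Let $\Theta(z)=J(z)^T$. It acts on arrays $W(r,c)$, where $r$ is a receive dimension of a BS and $c$ is a stream of a user interfering with that BS. Let $\alpha$ index the remaining $N_i-b_i$ directions at the BS of $r$. Let $\beta$ index the remaining $M_j-d_j$ directions at the user of $c$. Indices belonging to different nodes are distinct. The rows of $\Theta$ are
$$(\Theta W)(\alpha,r)=\sum_cA(\alpha,c)W(r,c),\qquad
(\Theta W)(\beta,c)=\sum_rB(r,\beta)W(r,c). \tag{5}$$
In particular, $\|\Theta(z)\|_{\rm op}\le\|z\|$.

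Designate $S_B$ indices $\alpha$ at each BS, and $S_U$ indices $\beta$ at each user, as *spare*. Let $\Theta^0$ consist of the rows with nonspare indices. It does not depend on the spare entries of $A$ and $B$. By Definition 2.1, it is generically injective.

For each nonempty $\mathcal A\subseteq\mathcal E$, restrict $\Theta^0$ to the columns belonging to $\mathcal A$. Fix a maximal minor $p_{\mathcal A}(z)$ of this matrix that is not the zero polynomial. It has integer coefficients and degree at most $n_0|\mathcal A|$. Its degree in each coordinate is at most $n_0$.

Below, the *jets* of a polynomial are its value and its coordinate derivatives of orders one and two.

**Lemma 3.1 (amplification).** Let $W$ be an array of polynomials on $\mathcal L$ supported on the links in $\mathcal A$. Fix $z$ and $R\ge\max\{m,\|z\|\}$. Suppose that:

1. there are $k\ge1$ BSs, no two of them neighbors, each with an entry of $W(z)$ of modulus at least one;
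2. every jet of $\Theta W$ at $z$ has norm at most $\epsilon$.

Then
$$|p_{\mathcal A}(z)|\le R^{n_0|\mathcal A|}(4R^3\epsilon)^{ks}.$$

*Proof.* Since $\|\Theta^0\|_{\rm op}\le R$, we may assume $4R^3\epsilon\le1$. We construct $ks$ independent approximate null vectors of $\Theta^0$ by differentiating $W$ twice.

Fix one of the $k$ BSs and an entry with $|W(r,c_0)|\ge1$. For its spare indices $\alpha$, put $\partial_\alpha=\partial/\partial A(\alpha,c_0)$. For spare $\alpha'$, (5) gives
$$\partial_\alpha(\Theta W)(\alpha',r)=\delta_{\alpha\alpha'}W(r,c_0)+\sum_cA(\alpha',c)\,\partial_\alpha W(r,c).$$
As a matrix in $(\alpha',\alpha)$, the left side has norm at most $\sqrt m\,\epsilon\le1/2$. Hence the matrix $\Phi=[\partial_\alpha W(r,c)]_{c,\alpha}$ is injective, with least singular value at least $1/(2R)$.

Choose a set $\mathcal C$ of $S_B$ rows whose square submatrix $\Phi'$ has the largest determinant in modulus. By Cramer's rule, the entries of $\Phi\Phi'^{-1}$ have modulus at most one. Thus $\|\Phi'^{-1}\|_{\rm op}\le2mR$. The columns of $\Phi'^{-1}$ give constant linear combinations $\partial'_c$ of the $\partial_\alpha$ such that, at $z$,
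$$\partial'_cW(r,c')=\delta_{cc'}\qquad(c,c'\in\mathcal C).$$
The coefficients of each $\partial'_c$ have absolute sum at most $2R^{5/2}$.

For $c\in\mathcal C$ and each spare $\beta$ at the user of $c$, put
$$\partial_{\beta,c}=\frac{\partial}{\partial B(r,\beta)}\,\partial'_c.$$
Doing this for all $k$ BSs produces $ks\le m$ pairs $(\beta,c)$. Let $\Omega$ be the matrix with columns $\partial_{\beta,c}W(z)$. For any two of the pairs, (5) gives
$$\partial_{\beta,c}(\Theta W)(\beta',c')=\delta_{\beta\beta'}\delta_{cc'}+(\Theta\,\partial_{\beta,c}W)(\beta',c').$$
Indeed, the extra term from the product rule vanishes unless $\beta=\beta'$. In that case the pairs come from the same user, and hence from the same chosen BS. The term then equals $\partial'_cW(r,c')=\delta_{cc'}$.

The matrix with columns $\partial_{\beta,c}(\Theta W)$ has norm at most $2R^3\epsilon\le1/2$. So $\Theta\Omega$ has a square submatrix within $1/2$ of $-I$. It follows that $\|\Omega v\|\ge\|v\|/(2R)$ for all $v$.

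Only spare coordinates were differentiated, so $\Theta^0\partial_{\beta,c}W=\partial_{\beta,c}(\Theta^0W)$. Consequently
$$\|\Theta^0\Omega v\|\le2R^3\epsilon\|v\|\le4R^4\epsilon\|\Omega v\|.$$
The restriction of $\Theta^0$ to $\mathcal A$ therefore has $ks$ singular values at most $4R^4\epsilon$. The others are at most $R$. Their product bounds $|p_{\mathcal A}(z)|$. ∎

A randomly perturbed minor is at worst exponentially small in its degree. Lemma 3.1 spreads this loss over $ks$ singular values. This yields the following bound, proved in Appendix A.

**Lemma 3.2.** Let $z=z_0+h\zeta$, where $z_0\in\mathcal L$ is arbitrary, $0<h\le1$, and $\zeta$ is standard Gaussian. For $\ell\ge1$ and $R\ge\max\{m,161\}$,
$$\Pr\big\{\|z\|\le R,\ \lambda(z)>(\ell R)^{10\kappa}\big\}\le\frac{200m^6}{\ell h}.$$

### D. The Random Walk and the Flow

Define the kernel of accepted proposals by
$$Q_a(y,dy')=\min\{1,\varpi(y')/\varpi(y)\}\,Q(y,dy').$$
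For a density $\varphi$ with respect to $\nu$, put
$$o_\varphi(y)=\int|\varphi(y)-\varphi(y')|\,Q_a(y,dy'),\qquad \mathcal D(\varphi)=\int o_\varphi\,d\nu.$$
A small value of $\mathcal D$ says that $\varphi$ is nearly constant locally. It does not say that $\varphi$ is close to one.

**Lemma 3.3.** The law $\mu=\varphi\nu$ of $y_0$ satisfies
$$\mathbb E_\mu\|H_y-F\|^2\le Z^{O(1)},\qquad \mathcal D(\varphi)\le Z^{O(1)}/\sqrt T,$$
uniformly in $h$.

*Proof.* For a density $f$ with respect to $dy$, let $\mathcal F(f)=\int f\log(f/\varpi)\,dy$. We have $w\ge|p_{\mathcal E}|^2$. Inequality (11) in Appendix A and Jensen's inequality then give $\mathcal F\le Z^{O(1)}$ for the initial law. Nonnegativity of relative entropy and the bound $w\le\|z\|^{2n}$ give, for every $f$,
$$\mathcal F(f)\ge\tfrac12\mathbb E_f\|H_y-F\|^2-\log\int we^{-\|H_y-F\|^2/2}dy\ge\tfrac12\mathbb E_f\|H_y-F\|^2-Z^{O(1)}. \tag{6}$$

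Let $\varphi_t$ be the density with respect to $\nu$ after $t$ steps. Draw $y\sim\nu$, and obtain $y'$ by one proposal and acceptance test. By reversibility,
$$\varphi_{t+1}(y)=\mathbb E\big[\tfrac12(\varphi_t(y)+\varphi_t(y'))\,\big|\,y\big].$$
The function $\psi(x)=x\log x$ is convex and satisfies
$$\frac{\psi(x)+\psi(x')}2-\psi\Big(\frac{x+x'}2\Big)\ge\frac{(x-x')^2}{4(x+x')}.$$
By the Jensen and Cauchy–Schwarz inequalities, this step decreases $\mathcal F$ by at least $\mathcal D(\varphi_t)^2/8$. With (6), this bounds the second moment at every time, and gives $\sum_t\mathcal D(\varphi_t)^2\le Z^{O(1)}$. Average over $t<T$ and use convexity of $\mathcal D$. ∎

Regard Step 2 as a flow on pairs $(y,\dot H)$. It is defined while $J$ is onto. Let $\gamma$ denote the standard Gaussian law on channel tuples. The next lemma is proved in Appendix B.

**Lemma 3.4.** The flow preserves $\nu\times\gamma$ wherever it is defined. Suppose that a trajectory satisfies $\lambda\le2\Lambda$ and $\|H(t)\|,\|\dot H(t)\|\le R$, where $\Lambda\ge1$ and $R\ge Z$. Then its endpoint can be computed to accuracy $\varepsilon$ in $(R\Lambda\log_2(1/\varepsilon))^{O(1)}$ operations.

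### E. Proof of Theorem 3.1

*Choice of scales.* By Lemma 3.3, there is $R=Z^{O(1)}$, with $R\ge\max\{3Z,161\}$, such that
$$\|H_{y_0}-F\|\le R/3,\qquad\|P\|\le R/3 \tag{7}$$
holds with probability at least $1-\delta/2$. On this event, $\|H(t)\|$ and $\|\dot H(t)\|$ are at most $R$ for all $t$.

Call a proposal from a state with $\|z\|\le R$ *short* if $\|H_{y'}-H_y\|\le1/(10R)$. A short proposal has $\|z'\|\le2R$ and changes $\|H_y-F\|^2$ by at most one. Choose $h=Z^{-O(1)}$ so that a proposal is short with probability at least $1-1/(100n)$.

Put
$$\ell_0=20000\,nm^6/h,\qquad\Lambda_0=(2\ell_0R)^{10\kappa},\qquad\Lambda=(2\ell R)^{10\kappa},$$
where $\ell\ge2\ell_0$ is chosen at the end. A state with $\|z\|\le R$ is *good* if $\lambda(z)\le\Lambda$, and *bad* otherwise. Let $\mathcal B$ be the set of bad states, and write $\mathcal D=\mathcal D(\varphi)$.

We need one elementary fact. For a vector-valued polynomial $f$ of degree at most $n$,
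$$\Pr\{\|f(z+h\zeta)\|\ge\|f(z)\|/2\}\ge1/(2\pi n). \tag{8}$$
To see this, take the component of $f$ along $f(z)$ and restrict it to the circle $z+he^{\mathrm i\theta}\zeta$. Its maximum modulus there is at least $\|f(z)\|$. By Bernstein's inequality, it is at least half its maximum on an arc of angle $1/n$. The law of $\zeta$ is rotation invariant, so (8) follows.

Let $\mathbf q(z)$ be the vector of all $n\times n$ minors of $\Theta(z)$. Let $a(z)$ be the norm of the vector of all $(n-1)\times(n-1)$ minors. The Cauchy–Binet formula gives
$$w=\|\mathbf q\|^2,\qquad a^2=w\lambda^2\quad(w>0).$$

*Bad states are rare.* Fix $y\in\mathcal B$ with $w(z)>0$. Let $\mathcal S_y$ be the set of short proposals with $a(z')\ge a(z)/2$ and $\lambda(z')\le\Lambda_0$. By (8) and Lemma 3.2, $Q(y,\mathcal S_y)\ge1/(8n)$. For $y'\in\mathcal S_y$,
$$\varpi(y)/\varpi(y')\le4e\Lambda_0^2/\Lambda^2\le1.$$
These proposals are always accepted. Replacing $\varphi(y)$ by $\varphi(y')$ in an integral over them therefore costs at most $\mathcal D$. By symmetry of $Q$,
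$$\frac{\mu(\mathcal B)}{8n}\le\mathcal D+\int_{\mathcal B}\int_{\mathcal S_y}\varphi(y')\,Q(y,dy')\,\nu(dy)\le\mathcal D+\frac{4e\Lambda_0^2}{\Lambda^2}\int Q(y',\mathcal B)\,\mu(dy').$$
Lemma 3.2 bounds $Q(y',\mathcal B)$ for every $y'$. Thus
$$\mu(\mathcal B)\le8n\mathcal D+\frac{Z^{O(1)}\Lambda_0^2}{\ell\Lambda^2}. \tag{9}$$

*A short move changes the density little.* While $\lambda\le2\Lambda$, (4) gives $\|\dot g\|+\|\dot z\|\le10R^2\Lambda$. Divide $[0,\pi/2]$ into $k_*\le Z^{O(1)}\Lambda^2$ equal intervals, so that this speed gives a displacement of at most $h/(1000n\Lambda)$ per interval.

Suppose an interval starts at a good state $y$. Each singular value of $\Theta$ then changes by a relative amount less than $1/(10n)$. The flow therefore exists on the whole interval, with $\lambda\le2\Lambda$. Its endpoint $\tilde y$ satisfies $\varpi(\tilde y)\le4\varpi(y)$.

Let $Q^+$ be the proposal law with positive sign, so that $Q\ge Q^+/2$. It is the law of $(\text{Gram–Schmidt}(g+h\zeta'),\,z+h\zeta)$. Hence $Q^+(y,\cdot)$ and $Q^+(\tilde y,\cdot)$ differ in total variation by at most $1/(1000n)$.

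Apply (8) to $\mathbf q$. With $Q^+(y,\cdot)$-probability at least $1/(7n)$, we have $\varpi(y')\ge\varpi(y)/(4e)$. Such a proposal is accepted with probability at least $1/(16e)$ from both $y$ and $\tilde y$. So $Q_a(y,\cdot)$ and $Q_a(\tilde y,\cdot)$ dominate a common measure of mass at least $1/(700n)$. Integrating the triangle inequality against it gives
$$|\varphi(y)-\varphi(\tilde y)|\le700n\,\big(o_\varphi(y)+o_\varphi(\tilde y)\big). \tag{10}$$

*The whole path is good.* Let $y_k$ be the state after $k$ intervals. Let $E_k$ be the set of pairs $(y_0,P)$ that satisfy (7) and for which $y_0,\dots,y_k$ are good. Let $E_{-1}$ be the set defined by (7).

The pair $(y_0,P)$ has density $\varphi(y_0)$ with respect to $\nu\times\gamma$. By Lemma 3.4, the map to $y_k$ sends the restriction of $\nu\times\gamma$ to $E_{k-1}$ to a measure at most $\nu$. Telescoping (10) therefore yields
$$\Pr(E_{k-1}\setminus E_k)\le\int_{E_{k-1}}\Big(1_{\mathcal B}(y_k)\varphi(y_k)+\sum_{l<k}|\varphi(y_l)-\varphi(y_{l+1})|\Big)d(\nu\times\gamma)\le\mu(\mathcal B)+1400nk\mathcal D.$$
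Sum over $0\le k\le k_*$, and use (9) and Lemma 3.3:
$$1-\Pr(E_{k_*})\le\frac\delta2+\frac{Z^{O(1)}\Lambda_0^2}{\ell}+\frac{Z^{O(1)}\Lambda^4}{\sqrt T}.$$
Since $\Lambda_0=Z^{O(\kappa)}$, a choice $\ell=Z^{O(\kappa)}$ makes the second term at most $\delta/4$. Then $\Lambda=Z^{O(\kappa^2)}$, and a choice $T=Z^{O(\kappa^2)}$ does the same for the third term.

Each step of the walk costs $m^{O(1)}$ operations. On $E_{k_*}$, Lemma 3.4 bounds the cost of Step 2. We stop the computation if it exceeds that budget. ∎

## IV. Linear Beamforming: Unstructured Design

We now consider the $(G,K,M,N)$ network without spare antennas. Put $L=GKd-N$. If $L\le0$, random transmit beamformers suffice, so assume $L>0$.

The unstructured approach of [1] draws a random $(G-1)Kd\times L$ matrix $C_i$ for each BS. It then takes a random solution of the linear equations
$$\big[\,H_{ij}V_j\,\big]_{j:(i,j)\in\mathcal E}\;C_i=0\qquad\text{for all }i,$$
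where the blocks are placed side by side. These equations confine the interference at each BS to $N-Kd$ dimensions. The method succeeds if every $V_j$ has rank $d$.

**Theorem 4.1.** Suppose that $\frac{MN}{KM+N}<\frac{M+N}{GK+1}$ and that $d$ streams per user are feasible. Then the unstructured approach succeeds almost surely.

*Proof.* Put $G'=G-1$. The assumed inequality is equivalent to
$$\Delta(M,N):=KM^2+N^2-G'KMN>0.$$
We first show that invertible changes of basis at the nodes have an open orbit $\mathcal O$ on channel tuples. Such an orbit is Zariski dense. The argument is an induction on $M+N$ by the classical castling transformation [18].

If $N\ge G'KM$, the concatenated cross channel at each BS is generically injective. Changes of basis at the BS act transitively on injective matrices, so the claim holds. The case $M\ge G'N$ is symmetric.

Otherwise, the identity $2\Delta=KM(2M-G'N)+N(2N-G'KM)$ shows that $2N>G'KM$ or $2M>G'N$. In the first case, put $N'=G'KM-N$. Then $0<N'<N$ and $\Delta(M,N')=\Delta(M,N)$. Up to a change of basis at the BS, a full-rank concatenated channel is its $N$-dimensional row space in $\mathbb C^{G'KM}$. Taking annihilators identifies these spaces with $N'$-dimensional ones, with user bases now acting by inverse transposes. So $(M,N)$ has an open orbit if $(M,N')$ does. The second case is the same argument at the users, with $M'=G'N-M$.

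By feasibility, $\mathcal O$ meets $\mathcal L$. For $z\in\mathcal L$, let $A_i=[A_{ij}]_j$. This matrix has $N-Kd$ rows and $G'Kd$ columns, so its kernel has dimension at least $L$.

Consider the pairs $(z,C)$ in which each $C_i$ has rank $L$ and $A_iC_i=0$. They form a vector bundle over the full-rank tuples $C$, and every $z\in\mathcal L$ occurs. The pairs with $z\in\mathcal O$ therefore form a nonempty Zariski open subset. Its projection contains almost every $C$.

For such a pair, $V_j=[I_d\ \ 0]^T$ solves the linear equations for the channel $z$. Changing bases gives a full-rank solution for every $H\in\mathcal O$, with the same $C$. When a linear space contains a full-rank solution, almost all of its elements have full rank. ∎

The hypothesis on $(M,N)$ is invariant under spatial extension. Hence the unstructured approach attains the optimal linear sDoF throughout this regime. Liu and Yang [8] show that linear beamforming with spatial extension is information-theoretically optimal there. Together, these statements give the conjecture of [1].

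## V. Conclusion

The boundary (1) limits one method, but it does not limit polynomial-time design. In every fixed network, the entire linear sDoF region can be approached by efficiently computable beamformers. For fading channels the computation approximates an exact solution, and for arbitrary channels it gives any inverse-polynomial leakage.

We leave two questions open. The first is whether spare antennas can be dispensed with in every feasible network. The second is whether the dependence on $1/\varepsilon$ for arbitrary channels can be made polylogarithmic for general stream numbers.

## Appendix A: Proof of Lemma 3.2

We may assume $\ell h\ge200m^6$.

*1) Lower bounds on the minors.* Successively take the leading coefficient of $p_{\mathcal A}$ in the last remaining coordinate. This ends at a nonzero integer. It expresses $|p_{\mathcal A}(z)|$ as the modulus of that integer times at most $n_0|\mathcal A|$ factors $|z_v-\xi|$. Each root $\xi$ depends only on earlier coordinates, and each coordinate contributes at most $n_0$ factors.

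For fixed $\xi$, we have $\mathbb E|z_v-\xi|^{-1}\le2/h$. Hölder's inequality and successive conditioning give
$$\mathbb E|p_{\mathcal A}(z)|^{-1/n_0}\le(2/h)^{|\mathcal A|}. \tag{11}$$
Apply Markov's inequality and sum over nonempty $\mathcal A$. Except with probability $(1+2/(\ell h))^m-1\le4m/(\ell h)$,
$$|p_{\mathcal A}(z)|\ge\ell^{-n_0|\mathcal A|}\qquad\text{for all }\mathcal A. \tag{12}$$

*2) Upper bounds on derivatives.* Let $f$ be a scalar polynomial of degree at most $n$, and fix all coordinates except $z_v$. If $|\partial_vf|>\ell|f|$, then $z_v$ is within $n/\ell$ of a root. This has probability at most $n^3/(\ell h)^2$.

For vector-valued $f$, take a standard Gaussian combination $\tilde f$ of its components. Whenever $\|\partial_vf\|>\ell\|f\|$, we have $|\partial_v\tilde f|>(\ell/4)|\tilde f|$ with conditional probability at least $1/2$. Thus
$$\Pr\{\|\partial_vf(z)\|>\ell\|f(z)\|\}\le32n^3/(\ell h)^2. \tag{13}$$

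For each set $I$ of $n-1$ rows of $\Theta$, let $f_I$ be the vector of signed maximal minors of those rows. The entries of $\Theta f_I$ are zero or signed $n\times n$ minors. Each such minor occurs $n$ times as $I$ varies. For a link $e$, let $\mathbf f_e$ collect the entries of all the $f_I$ on that link, and put $a_e=\|\mathbf f_e(z)\|$. Then $a^2=\sum_ea_e^2$.

Apply (13) to $\mathbf q$, to every $\mathbf f_e$, and to their first derivatives. Except with probability $128m^6/(\ell h)^2$, all jets of $\mathbf q$ have norm at most $\ell^2\sqrt w$, and all jets of $\mathbf f_e$ have norm at most $\ell^2a_e$.

The exceptional probabilities sum to less than $200m^6/(\ell h)$. Fix $z$ outside these events, with $\|z\|\le R$ and $w(z)>0$. It remains to bound $\lambda(z)$.

*3) A single polynomial array.* There is a constant linear combination $W$ of the $f_I$ such that, at $z$:

- each link $e$ has an entry of modulus at least $a_e/(2m)$;
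- the jets of the block on link $e$ have norm at most $5m^{3/2}\ell^2a_e$;
- the jets of $\Theta W$ have norm at most $5m^2\ell^2\sqrt w$.

Indeed, take standard Gaussian coefficients. Each link has an entry of variance at least $a_e^2/m$, so the first requirement fails with probability at most $1/4$. There are at most $6m^3$ upper bounds. By Markov's inequality, each fails with probability at most $1/(25m^3)$.

*4) Choosing the links.* Put $\theta=(\ell R)^{-10\kappa_0}$, and define
$$\mathcal A_t=\{e:a_e\ge\theta^ta/\sqrt m\},\qquad k_t=\lceil|\mathcal A_t|/\Gamma\rceil\qquad(t=0,1,\dots).$$
We have $1\le k_t\le\lceil|\mathcal E|/\Gamma\rceil$. So some $t\le\log_2\lceil|\mathcal E|/\Gamma\rceil$ satisfies $k_{t+1}\le2k_t$. Set $k=k_t$ and $\mathcal A=\mathcal A_{t+1}$. Then
$$n_0|\mathcal A|\le2kn_0\Gamma\le2\kappa_0ks. \tag{14}$$
A greedy choice finds $k$ links of $\mathcal A_t$ whose BSs are pairwise not neighbors, since each choice eliminates at most $\Gamma$ links.

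Set the blocks of $W$ outside $\mathcal A$ to zero, and multiply by $2m^{3/2}/(\theta^ta)$. The resulting array satisfies the first hypothesis of Lemma 3.1. Before scaling, the deleted part has jets of norm at most $5m^{3/2}\ell^2\theta^{t+1}a$. Multiplication by $\Theta$ increases this bound by a factor of at most $R+2\le2R$. The second hypothesis therefore holds with
$$\epsilon=20R^4\ell^2\Big(\theta+\frac1{\lambda\theta^t}\Big).$$

Suppose that $\lambda>\theta^{-t-1}$. Then
$$4R^3\epsilon\le160R^7\ell^2\theta<(\ell R)^{-2\kappa_0}.$$
Lemma 3.1 and (14) give $|p_{\mathcal A}(z)|<\ell^{-n_0|\mathcal A|}$, which contradicts (12). Hence $\lambda\le\theta^{-t-1}\le(\ell R)^{10\kappa}$. ∎

## Appendix B: Proof of Lemma 3.4

*1) Invariance.* This is the standard argument for symplectic parallel transport [19]. Let $\mathcal X$ be the product of the Grassmannians of $\operatorname{span}\bar U_i$ and $\operatorname{span}V_j$. Let $\omega$ be its Kähler form, for the metric $\|X\|^2+\|Y\|^2$. Equations (2) are holomorphic on $\mathcal X$. Where $J$ is onto, the solution set for a channel is a complex manifold of dimension $k=\dim_{\mathbb C}\mathcal X-n$. Its volume form is $\omega^k/k!$.

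For fixed beamformers, the left side of (2) is an orthogonal projection of $H$. For fixed $H$, its real normal Jacobian at a solution is $\det(JJ^H)=w$. By the coarea formula, $w\,dy$ projects to a constant multiple of $\omega^k\wedge dH$ on channel-solution pairs. Thus $\nu\times\gamma$ projects to a multiple of $\omega^k\wedge\Upsilon$, where $\Upsilon$ is the Gaussian volume form of $(H-F,\dot H)$.

The flow rotates $(H-F,\dot H)$, so it preserves $\Upsilon$. Let $v$ be its vector field. The $\mathcal X$-component of $v$ is orthogonal to the complex subspace $\ker J$. Hence $\iota_v\omega$ vanishes on each solution set, and so does $\mathcal L_v\omega=d\iota_v\omega$. A wedge product with $\Upsilon$ depends only on restrictions to these sets. Therefore $\mathcal L_v(\omega^k\wedge\Upsilon)=0$.

Finally, (4) commutes with unitary changes of basis within the beamforming subspaces and their complements. It therefore also preserves Haar measure on these choices of basis.

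*2) Numerical integration.* In (4), express $A_{ij}$ and $B_{ij}$ as blocks of $g_i^HH_{ij}(t)g_j$, and write $J^+=J^H(JJ^H)^{-1}$. Treat $g$, $\bar g$, $\cos t$ and $\sin t$ as independent complex variables. This gives an autonomous rational differential equation whose only division is the inversion of $JJ^H$.

On the trajectory, $\|(JJ^H)^{-1}\|_{\rm op}\le4\Lambda^2$. Hence there is $\beta=(R\Lambda)^{O(1)}$ such that, within distance $1/\beta$ of the trajectory, the vector field is holomorphic and both it and its derivative are bounded by $\beta$.

A solution starting within $1/(2\beta)$ of the trajectory is holomorphic for complex time $|t|<1/(2\beta^2)$, and moves by at most $1/(2\beta)$ there. By Cauchy's estimate, a Taylor step of order $p$ and length at most $1/(4\beta^2)$ has error at most $2^{-p}$. Grönwall's inequality bounds the total error by $O(\beta^2)e^{2\beta}2^{-p}$.

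Thus $p=O(\beta+\log(1/\varepsilon))$ keeps the computed path in this neighborhood and gives the required accuracy. Each step is computed by $p$ Picard iterations on truncated power series, in $(mp)^{O(1)}$ operations. A final Gram–Schmidt step restores orthonormality. ∎
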